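\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\com}{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Br}{Bar}

\begin{document}

\title{Integral cohomology of automorphism $2$-groups}
\author{Claude}
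\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the torsion in the cohomology of the Lie $2$-groups $[G\to\Aut(G)]$ and $[G\to\Aut^+(G)]$, where $G$ is compact with center of dimension $n$. At a prime $p\geq n$ dividing neither $|\pi_0G|$ nor $|\pi_0Z(G)|$, the integral cohomology is that of the outer automorphism group with coefficients in an explicit Koszul complex. The spectral sequence of Ginot and Xu degenerates for all such $G$ and all local systems of characteristic $p$ if and only if $n\leq\max(p,3)$. We also study the periods of their class of degree $3n$. The primes in its denominator are exactly the primes $p<n$. The exponent of $p$ is at least $\lfloor n/(p+1)\rfloor$, with equality when $p^2\geq 2n$.
\end{abstract}

\section{Introduction}

This paper concerns integral characteristic classes of gerbes. For a Lie group $G$, the inner automorphisms define a crossed module $i:G\to\Aut(G)$, and hence a Lie $2$-group $[G\to\Aut(G)]$. Its principal bundles are the $G$-gerbes, and the cohomology classes of its nerve are their universal characteristic classes~\cite{GS}.

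Suppose that $G$ is compact, with center of dimension $n$. Ginot and Xu~\cite{GX} constructed spectral sequences converging to the real cohomology of $[G\to\Aut(G)]$ and of its oriented version $[G\to\Aut^+(G)]$. These start from the cohomology of $GL(n,\Z)$ and $SL(n,\Z)$ with coefficients in an exterior algebra on $n$ generators of degree $3$. They found a generator in bidegree $(0,3n)$ in the oriented case, and they worked out the cases $n\leq3$.

The spectral sequence makes sense for any coefficients, but its fibre $K(\Z^n,3)$ has $p$-torsion in infinitely many degrees for every prime $p$. We determine at which primes this torsion is still governed by group cohomology. Let $p$ divide neither $|\pi_0G|$ nor $|\pi_0Z(G)|$, and put $V=\Hom(\pi_1Z(G),\Z_{(p)})$. For $p\geq n$ we prove that
$$H^\com([G\to\Aut(G)];\Z_{(p)})\cong\mathbb H^\com(\Out(G);\M_p),$$
where
\begin{equation}\label{eq:M}
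\M_p=S(V[3])\otimes\bigotimes_{r\geq1}S\big(V[2p^r+1]\xrightarrow{\,p\,}V[2p^r+2]\big).
\end{equation}
In characteristic $p$ we show that the spectral sequence degenerates, for all such $G$ and all local coefficients, exactly when
$$n\leq\max(p,3).$$
For odd $p<n$ it fails to degenerate already for the torus and constant coefficients. These statements form Theorem~\ref{th:main}.

At the primes $p<n$ we measure the failure of integrality. For an oriented torus gerbe, the generator in bidegree $(0,3n)$ is represented by $\iota^n/n!$, where $\iota$ is the twisted Dixmier--Douady class. Its periods form a group $\frac1{D_n}\Z$. Theorem~\ref{th:D} says that
$$v_p(D_n)\geq\Big\lfloor\frac n{p+1}\Big\rfloor,\qquad\text{with equality if }p^2\geq2n.$$
In particular $p$ divides $D_n$ if and only if $p<n$. The questions that we leave open are listed in Remark~\ref{rm:open}.

Without the group action, the complex~\eqref{eq:M} goes back to Cartan~\cite{Ca}. Breen, Mikhailov and Touz\'e~\cite{BMT} described the individual groups $H_j(K(L,3);\Z)$ as functors of the lattice $L$, and Solomadin and Touz\'e~\cite{ST} studied the formality of diagrams of Eilenberg--Mac Lane spaces. Totaro~\cite{To} gave examples of nonzero differentials for split extensions by abelian groups and tori.

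The closest work is that of Petrov~\cite{Pe}. He isolated a class $\alpha\in\operatorname{Ext}^{p-1}(\Lambda^pE,E^{(1)})$ which obstructs the formation of $p$-th exterior powers in the derived category. He proved that it is nonzero on $GL(p,\F_q)$ for $q>p$, and obtained non-splitting results for $GL(n,\Z)$ with $n\geq2p$. For $p=2$, Petrov and Skorobogatov~\cite{PS} noticed that $\alpha$ vanishes in rank $2$ and kills invariants in rank $3$. Like these authors, we use the method of Deligne and Illusie~\cite{DI}, which lifts generators and then multiplies them. That method needs $n!$ to be invertible. We reach the rank $n=p$ by a fixed point argument on a torus, and we settle the rank $n=p+1$ by constructing an explicit cycle.

Section~\ref{sec:crossed} reduces the problem to the action of $GL(n,\Z)$ on $K(\Z^n,3)$. The positive results occupy Sections~\ref{sec:op} and~\ref{sec:model}, the denominators Section~\ref{sec:D}, and the nonzero differentials Section~\ref{sec:small}. We return to a general compact group in Section~\ref{sec:main}.

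\medskip
\noindent{\bf Notations:} Throughout, $p$ is a prime and $R=\Z_{(p)}$. We write $L$ for a lattice of rank $n$, and put $T=L_\R/L$ and $V=\Hom(L,R)$. A bar denotes reduction modulo $p$. The simplicial abelian group $K=K(L,3)$ is taken functorially in $L$. A basis of $L$ determines a basis $x_1,\dots,x_n$ of $H^3(K;\Z)$.

Complexes are graded cohomologically and, as in~\cite{GX}, $V[m]$ is $V$ placed in degree $m$. The free graded commutative algebra on a complex $Q$ is $S(Q)$; its odd generators have square zero, also when $p=2$. The derived category of $R\Gamma$-modules is $\D(R\Gamma)$. The Borel construction of a $\Gamma$-space $Y$ is $Y_{h\Gamma}$.

\section{Crossed modules of automorphisms}\label{sec:crossed}

Let $G$ be a compact Lie group with center $Z$. Let $T$ be the identity component of $Z$, and let $L=\pi_1T$. Fix a subgroup $H\subset\Aut(G)$ containing $i(G)$, for instance $\Aut(G)$, or $\Aut^+(G)$ when $G$ is connected. The cokernel $\Gamma=H/i(G)$ is discrete and acts on $L$.

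By~\cite[Section 3]{GX}, the realization $B[G\to H]$ of the nerve fibres over $B\Gamma$ with homotopy fibre $B[Z\to1]=B^2Z$. So every $\Gamma$-module $W$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{s,t}=H^s\big(\Gamma;H^t(B^2Z;W)\big)\Longrightarrow H^{s+t}([G\to H];W).
\end{equation}

\begin{remark}
In~\cite{GX} the group $\Gamma$ is replaced by $GL(n,\Z)$ or $SL(n,\Z)$. This is correct for a torus. In general automorphisms preserve $T\cap[G,G]$, so the image of $\Out(G)$ in $GL(L)$ can be a proper subgroup, as it is for $G=U(2)\times S^1$. We therefore keep $\Gamma$.
\end{remark}

\begin{lemma}\label{lm:reduce}
Assume that $p$ divides neither $|\pi_0G|$ nor $|\pi_0Z|$. Then $B[G\to H]$ and $K_{h\Gamma}$ are connected by maps over $B\Gamma$ which are $R$-homology equivalences on the fibres.
\end{lemma}

\begin{proof}
Choose a pinning of the identity component $G^0$, that is, a maximal torus, a system of simple roots and unit root vectors. Put $Z_1=Z(G^0)$. The group $G^0/Z_1$ acts simply transitively on pinnings. Let $H_1\subset H$ be the stabilizer of the chosen one, and let $G_1=i^{-1}(H_1)$. Then $H=H_1\,i(G^0)$, and $Z_1=G_1\cap G^0$ has index $m=|\pi_0G|$ in $G_1$. The inclusion of $[G_1\to H_1]$ in $[G\to H]$ is an isomorphism on kernels and cokernels.

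The transfer homomorphism $\tau:G_1\to Z_1$ is continuous and $H_1$-equivariant. In particular $g\tau(x)g^{-1}=\tau(gxg^{-1})=\tau(x)$ for $g\in G_1$. Thus the image of $\tau$ commutes with $G_1$ and with $G^0$, so it lies in $Z$. For $z\in Z$ we have $\tau(z)=z^m$. We obtain morphisms of crossed modules
$$[G\to H]\longleftarrow[G_1\to H_1]\longrightarrow[Z\xrightarrow{1}\Gamma]\longleftarrow[T\xrightarrow{1}\Gamma].$$
All the cokernels equal $\Gamma$. The nonzero homotopy groups of $B^2Z$ are $\pi_2=\pi_0Z$ and $\pi_3=L$, so the induced maps of fibres are $p$-local equivalences. Finally, $B[T\to\Gamma]\to B\Gamma$ has a section and has fibre $K(L,3)$. It is therefore equivalent to $K_{h\Gamma}$.
\end{proof}

For connected $G$, splitting by means of a pinning is classical; compare~\cite{AG}.

Under the hypothesis of the lemma, and for an $R\Gamma$-module $W$, the spectral sequence~\eqref{eq:ss} is the hypercohomology spectral sequence of the complex of $\Gamma$-modules $C^\com(K;R)\otimes W$. So we have to understand $C^\com(K;R)$ as an object of $\D(R\,GL(L))$.

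We use two standard facts. First, there is a tautological class $\iota\in H^3(K_{h\Gamma};L)$, which vanishes on the zero section. Pulling it back identifies homotopy classes of maps $Y\to K_{h\Gamma}$ over $B\Gamma$ with $H^3(Y;L)$. Second, if $Q$ is a bounded complex of $R\Gamma$-modules which are free of finite rank over $R$, then
\begin{equation}\label{eq:hom}
\Hom_{\D(R\Gamma)}\big(Q,C^\com(K;R)\big)=\mathbb H^0\big(K_{h\Gamma};\Hom_R(Q,R)\big).
\end{equation}
The same holds over $\F_p$.

\section{Cohomology operations with local coefficients}\label{sec:op}

In this section $\Gamma=GL(L)$. Put $\Theta_0=1$ and $\Theta_r=P^{p^{r-1}}\cdots P^pP^1$, where $P^j$ means $Sq^{2j}$ if $p=2$. Define
$$u_{r,i}=\Theta_rx_i\in H^{2p^r+1}(K;\F_p)\quad(r\geq0),\qquad y_{r,i}=\beta u_{r,i}\quad(r\geq1).$$
We recall the theorem of Cartan and Serre~\cite{Ca,Se}. For odd $p$, the algebra $H^\com(K;\F_p)$ is free graded commutative on the $u_{r,i}$ and the $y_{r,i}$. For $p=2$, it is polynomial on the $u_{r,i}$, and $y_{r+1,i}=u_{r,i}^2$.

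Steenrod operations do not act on cohomology with arbitrary local coefficients. They do act when the local system lifts to the sphere spectrum.

\begin{lemma}\label{lm:steenrod}
If $n\leq p$, the class $(u_{r,1},\dots,u_{r,n})\in H^{2p^r+1}(K;\bar L)$ extends to $K_{h\Gamma}$ for every $r$.
\end{lemma}

\begin{proof}
We work with $p$-local spectra with $\Gamma$-action, that is, functors from $B\Gamma$ to the $\infty$-category of $p$-local spectra. It is enough to find such a spectrum $M$ whose underlying spectrum is a wedge of $0$-spheres, with $H_0(M;\F_p)\cong\bar L$. Indeed, $H\F_p\wedge M$ is then the Eilenberg--Mac Lane spectrum of the $\Gamma$-module $\bar L$. The map $\Theta_r\wedge M$ is an operation on cohomology with coefficients in $\bar L$. It is $\Theta_r$ in each coordinate once the action is forgotten, and we apply it to $\iota$.

For $n=1$ take $M=\Sigma^{-1}\Sigma^\infty T$. Let $n\geq2$. For a $\Gamma$-space $Y$, let $\widetilde Y$ be the $p$-localized fibre of $\Sigma^\infty Y_+\to\mathbb S$. Choose a primitive root $k$ modulo $p$, and let $\psi$ be multiplication by $k$ on $T$. The equivariant endomorphism $(\psi-k)(\psi-k^n)$ of $\widetilde T$ acts on $H_j=\Lambda^jL\otimes R$ by $(k^j-k)(k^j-k^n)$. This is zero for $j=1,n$. It is a unit for $1<j<n$, because $n\leq p$. Hence the mapping telescope $F$ retains exactly the homology of $T$ in degrees $1<j<n$.

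The punctured torus $T^\circ=T-\{0\}$ carries the homology of $T$ in degrees $j<n$. So the fibre of $\widetilde{T^\circ}\to\widetilde T\to F$ has homology $L\otimes R$, concentrated in degree $1$. Its desuspension is the required $M$.
\end{proof}

We now turn to products. Let $\E$ be the Barratt--Eccles operad over $R$. Thus $\E(k)$ is the normalized chain complex of $E\Sigma_k$, a free resolution of the trivial $\Sigma_k$-module. This operad contains the associative operad. It acts naturally on the normalized cochains of simplicial sets, extending the cup product~\cite{BF}.

The free $\E$-algebra on a complex $Q$ is
$$A(Q)=\bigoplus_{k\geq0}A_k(Q),\qquad A_k(Q)=\E(k)\otimes_{\Sigma_k}Q^{\otimes k}.$$
We call $k$ the weight. On torsion free complexes, both $A$ and tensor products preserve quasi-isomorphisms. The projection $\epsilon:A(Q)\to S(Q)$ is a map of associative dg algebras, and it is a quasi-isomorphism in weights $k<p$. In weight $p$ we need the following fact, which is special to the rank $p$.

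\begin{lemma}\label{lm:top}
Let $n=p$ and $U=V^{\otimes p}\otimes\sgn$. The projection $\pi:\E(p)\otimes_{\Sigma_p}U\to\Lambda^pV$ has a section in $\D(R\Gamma)$.
\end{lemma}

\begin{proof}
Let $C\subset\Sigma_p$ be cyclic of order $p$, and work in $\D(R[\Gamma\times C])$. Let $\Delta$ be the torus dual to $T$, so that $H_1(\Delta;R)=V$. Embed it diagonally in $Y=\Delta^p$. The inclusion of the top homology of $\Delta$ and the projection onto $H_1(\Delta)$ give morphisms
$$z:\Lambda^pV[-p]\to C_\com(\Delta)\to C_\com(Y),$$
$$\lambda:C_\com(Y)\simeq C_\com(\Delta)^{\otimes p}\to V[-1]^{\otimes p}=U[-p].$$
Up to sign, $\lambda z$ is the antisymmetrization $\delta:\Lambda^pV\to U$. We claim that it factors through $C_\com(Y-\Delta)$.

Let $j:C_\com(Y)\to C_\com(Y,Y-\Delta)$ be the projection. Let $\nu\subset\mathrm{Lie}(\Delta)^p$ be the subspace of $p$-tuples with sum zero. The map $\Delta\times\nu\to Y$, $(d,v)\mapsto d+\exp v$, is an equivariant covering. By excision,
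$$C_\com(Y,Y-\Delta)\simeq C_\com(\Delta)\otimes C_\com(\nu,\nu-0).$$
Under this isomorphism $jz$ factors through $\Lambda^pV[-p]\otimes C_\com(\nu,\nu-0)$, which is the top homology $H_{p^2}(Y,Y-\Delta)[-p^2]$. The map $j$ is an isomorphism on $H_{p^2}$. Hence $jz=jz'$ for a morphism $z'$ which factors through the inclusion $H_{p^2}(Y)[-p^2]\to C_\com(Y)$. Since $p^2>p$ and negative Ext groups vanish, $\lambda z'=0$. Now $z-z'$ lifts to $C_\com(Y-\Delta)$, which proves the claim.

The space $Y-\Delta$ is $C$-homotopy equivalent to a finite free $C$-complex. So the norm map from homotopy orbits to homotopy fixed points is an isomorphism on $C_\com(Y-\Delta)$. It follows that $\delta:\Lambda^pV\to U^{hC}$ is the norm of a morphism $\sigma:\Lambda^pV\to U_{hC}$ in $\D(R\Gamma)$. Projecting to $\Lambda^pV$ gives $p\,\pi\sigma=\pi\delta=p!$. Thus $\pi\sigma=(p-1)!$, which is a unit. We compose $\sigma/(p-1)!$ with $U_{hC}\to U_{h\Sigma_p}$.
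\end{proof}

\begin{proposition}\label{pr:powers}
Let $n\leq p$, let $m$ be even, and let $N$ be the complex $V[m-1]\xrightarrow{p}V[m]$. Then $\epsilon$ has weight preserving sections
$$S(V[m-1])\to A(V[m-1]),\qquad S(N)\to A(N)$$
in $\D(R\Gamma)$. On cohomology modulo $p$ they have the form $a\mapsto\tilde a$ and $a\otimes b\mapsto\tilde a\,b$. Here $b$ is a polynomial in the generators of degree $m$, and $\tilde a$ is a homogeneous polynomial in the generators of degree $m-1$ with image $a\in\Lambda\bar V$.
\end{proposition}

\begin{proof}
The first section exists in weights $k<p$ because $\epsilon$ is a quasi-isomorphism there, and in weight $p$ by Lemma~\ref{lm:top}. Nothing is needed in weights $k>n$. It has the stated form because $A_k(\bar V[m-1])$ is spanned by products in its top degree $k(m-1)$.

Next put $A=A(V[m])$ and $S=S(V[m])$. We construct a torsion free weight graded dg algebra $\widetilde S$ with $\Gamma$-action, and a map $\phi:\widetilde S\to A$ such that $\epsilon\phi$ is a quasi-isomorphism. We use the bar and cobar constructions~\cite{HMS}. The cohomology of $\Br S$ in weight $k$ is $\Lambda^kV$, and $\Br A\to\Br S$ is a quasi-isomorphism in weights $k<p$.

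In weight $p$ this map has the form
$$F\otimes_{\Sigma_p}V[m]^{\otimes p}\to F_0\otimes_{\Sigma_p}V[m]^{\otimes p}.$$
Here $F_0$ is spanned by the ordered partitions of $\{1,\dots,p\}$, and $F\to F_0$ is a $\Sigma_p$-free resolution. Up to a shift, $F_0$ is the augmented chain complex of the Coxeter complex, which is a sphere. So its cohomology is the sign representation, generated by $\sum_\sigma\sgn(\sigma)[\sigma1|\cdots|\sigma p]$. Therefore $(\Br A)_p\to(\Br S)_p$ is isomorphic in $\D(R\Gamma)$ to a shift of the map $\pi$ of Lemma~\ref{lm:top}. By that lemma there are a complex $\Xi_p$ of projective $R\Gamma$-modules and a chain map $\Xi_p\to(\Br A)_p$ whose composite to $(\Br S)_p$ is a quasi-isomorphism. If $n<p$ we take $\Xi_p=0$.

Put $\Xi=\bigoplus_{k<p}(\Br A)_k\oplus\Xi_p$. The reduced coproduct of $(\Br A)_p$ involves only weights less than $p$, so $\Xi$ is a dg coalgebra mapping to $\Br A$. Since $\Lambda^kV=0$ for $k>p$, the map $\Xi\to\Br S$ is a quasi-isomorphism. Let $\widetilde S=\Omega\Xi$, and let $\phi$ be the adjoint map to $A$. Then $\epsilon\phi$ is the composite $\Omega\Xi\to\Omega\Br S\to S$. It is a quasi-isomorphism, because the filtration by tensor length is finite in each weight.

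Finally let $I$ be the acyclic complex $V[m-1]\xrightarrow{1}V[m]$. Let $f:I\to N$ be the identity in degree $m-1$ and multiplication by $p$ in degree $m$. Let $\widetilde S'$ be $\widetilde S$, regarded as a left module over itself through the endomorphism which is $p^k$ in weight $k$. Define $S'$ in the same way. The formula $a\otimes b\mapsto f(a)\phi(b)$ gives a chain map
$$\mu:\Br(A(I),\widetilde S,\widetilde S')\to A(I)\otimes_{\widetilde S}\widetilde S'\to A(N).$$
The composite $\epsilon\mu$ factors as
$$\Br(A(I),\widetilde S,\widetilde S')\to\Br(S(I),S,S')\to S(I)\otimes_SS'=S(N).$$
The first arrow is a quasi-isomorphism, since $A(I)$ and the Koszul complex $S(I)$ are both quasi-isomorphic to $R$. So is the second, since $S(I)$ is a finite complex of free $S$-modules. Thus $\mu(\epsilon\mu)^{-1}$ is a section.

Modulo $p$, the elements of positive weight act by zero on $\widetilde S'$, and $f$ takes values in the subcomplex $\bar V[m-1]\subset\bar N$. So $\bar\mu$ is the product of $\bar\phi$ and a map $\Br(A(I),\widetilde S,\F_p)\to A(\bar V[m-1])$. In each weight, both maps send cohomology to the top degree of the target, which is spanned by products. This gives the stated form.
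\end{proof}

\section{Cochains of $[T\to1]$}\label{sec:model}

We keep $\Gamma=GL(L)$. Recall that $K$ is the classifying space of $[T\to1]$.

\begin{theorem}\label{th:model}
If $n\leq p$, then $C^\com(K;R)$ is isomorphic in $\D(R\Gamma)$ to the complex $\M_p$ of~\eqref{eq:M}.
\end{theorem}

\begin{proof}
Put $N_0=V[3]$. For $r\geq1$ let $N_r$ be the complex $V[2p^r+1]\xrightarrow{p}V[2p^r+2]$. Its dual is quasi-isomorphic to $\bar L[-2p^r-1]$. By~\eqref{eq:hom}, the class $\iota$ and the classes of Lemma~\ref{lm:steenrod} give morphisms $N_r\to C^\com(K;R)$ for all $r\geq0$. Modulo $p$ they send the generators to the $u_{r,i}$ and their Bocksteins $y_{r,i}$, up to sign.

Represent these morphisms by chain maps from projective resolutions. The action of $\E$ then extends them to morphisms $A(N_r)\to C^\com(K;R)$. We precompose with the sections of Proposition~\ref{pr:powers} and take cup products. The complex $\M_p$ is a direct sum of finite tensor products of weight components of the $S(N_r)$, so this defines a morphism $\Phi:\M_p\to C^\com(K;R)$.

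For odd $p$, the theorem of Cartan and Serre says that $\Phi$ is bijective on cohomology modulo $p$. Let $p=2$. The exterior factor of $S(\bar N_r)$ and the polynomial factor of $S(\bar N_{r+1})$ map to $\F_2[u_{r,1},\dots,u_{r,n}]$. The second maps isomorphically onto the subring of squares. The first maps onto a homogeneous complement of the ideal $(u_{r,1}^2,\dots,u_{r,n}^2)$. A polynomial ring is free over its subring of squares, so $\Phi$ is again bijective modulo $p$.

Both complexes are torsion free and have finitely generated cohomology in each degree. By Nakayama's lemma, $\Phi$ is a quasi-isomorphism.
\end{proof}

Taking $n=1$ and using the K\"unneth formula, one recovers Cartan's result that the torsion in the homology and cohomology of $K(\Z^k,3)$ over $R$ is killed by $p$, for every $k$.

With coefficients in a field there is one more case.

\begin{proposition}\label{pr:three}
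If $n=3$, then $C^\com(K;\F_2)$ is isomorphic to its cohomology in $\D(\F_2\Gamma)$.
\end{proposition}

\begin{proof}
The stabilizer $\Gamma'$ of a plane in $\bar V$ has index $7$. It suffices to find a morphism $H^\com(K;\F_2)\to C^\com(K;\F_2)$ in $\D(\F_2\Gamma')$ inducing the identity, since its transfer to $\Gamma$ does the same.

Let $J$ be the set of the four vectors outside the plane. Put $F=\F_2[J]$, and let $\sigma\in F$ be the sum of the basis elements. Then $\bar V=F/\sigma$, and $\bar L$ is the kernel of the augmentation of $F$. So the fibre of $\Sigma^\infty J_+\to\mathbb S$ can serve as the spectrum $M$ in the proof of Lemma~\ref{lm:steenrod}. We get morphisms $\bar V[2^{r+1}+1]\to C^\com(K;\F_2)$ over $\Gamma'$ which represent the polynomial generators. As in the previous proof, it remains to find a weight preserving section of $A(\bar V)\to\Sym\bar V$. Here we may place $\bar V$ in degree $0$, because there are no signs in characteristic $2$.

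The complex $A_k(F)$ is the chain complex of the nerve of the action groupoid of $\Sigma_k$ on the set of words $J^k$. Consider the subgroupoid with the same objects whose morphisms preserve the relative order of equal letters. It has exactly one morphism between any two words with the same content. These subgroupoids are stable under $\Gamma'$ and under concatenation. So their chains form a $\Gamma'$-stable dg subalgebra $A'\subset A(F)$ which contains $F$ and maps quasi-isomorphically onto $\Sym F$.

The composite $A'\xrightarrow{\cdot\sigma}A'\to A(\bar V)$ is zero. Hence the cone of multiplication by $\sigma$ maps to $A(\bar V)$. Its composite to $\Sym\bar V$ is a quasi-isomorphism, because $\sigma$ is not a zero divisor in $\Sym F$. This gives the section.
\end{proof}

\section{The class of degree $3n$}\label{sec:D}

Let $X_n=K(\Z^n,3)_{hSL(n,\Z)}$ be the classifying space of $[T^n\to\Aut^+(T^n)]$. The cup product and the determinant define $\iota^n\in H^{3n}(X_n;\Z)$. The rational class
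$$\omega_n=\iota^n/n!$$
restricts to $\pm x_1\cdots x_n$ on $K$. So it represents the generator in bidegree $(0,3n)$ found in~\cite{GX}. It takes the value $\pm1$ on $(S^3)^n$. Hence its values on $H_{3n}(X_n;\Z)$ form a group $\frac1{D_n}\Z$, where $D_n$ divides $n!$.

\begin{theorem}\label{th:D}
For every prime $p$ we have $v_p(D_n)\geq\lfloor n/(p+1)\rfloor$. Equality holds if $2\lfloor n/p\rfloor\leq p$, and in particular if $p^2\geq2n$. Consequently $p$ divides $D_n$ if and only if $p<n$.
\end{theorem}

Thus $D_1=D_2=1$ and $D_3=2$. By Mertens' estimate, $\log D_n=n\log n+O(n)$.

The lower bound comes from one cycle. Let $p$ be odd and $n=p+1$. Take a basis $e_0,\dots,e_p$ of $L$, and let $L'$ be the span of $e_1,\dots,e_p$. Let $\Pi_0=\Z^p$ act on $L$ so that its $j$-th generator fixes $L'$ and sends $e_0$ to $e_0+e_j$. Put $\Pi=\Pi_0\rtimes\Z$, where the generator $\rho$ of $\Z$ permutes $e_1,\dots,e_p$ cyclically and fixes $e_0$. Then $\Pi$ acts through $SL(L)$, and $B\Pi$ is a closed manifold of dimension $p+1$.

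\begin{lemma}\label{lm:cycle}
There is a class in $H_{3n}(K_{h\Pi};R)$ on which $\omega_n$ takes the value $1/p$.
\end{lemma}

\begin{proof}
Put $X=K(L,3)_{h\Pi}$ and $X'=K(L',3)_{h\Pi}$. The tautological cocycle $\iota$ takes values in $L'$ on $X'$, and $\Lambda^nL'=0$. So $\iota^n/n!$ defines a relative class $\omega'\in H^{3n}(X,X';\Q)$ lifting $\omega_n$. We construct two relative cycles with the same boundary.

Let $M=[0,1]\times(\R/\Z)^p$, with coordinates $s,\theta_1,\dots,\theta_p$. Map it to $B\Pi_0=(\R/\Z)^p$ by $(0,\theta_2,\dots,\theta_p)$. The flat bundle $L_\R$ over $M$ has a global frame of determinant $1$, namely
$$f=e_0+\sum_{j\geq2}\theta_je_j,\quad e_1,\ \dots,\ e_p.$$
The torus bundle $L_\R/L$ has the two sections $sf$ and $\theta_1e_1$, and both lie in $L'_\R/L'$ over $\partial M$. They define $L$-valued $1$-cocycles $t,t'$ on $M$ which are $L'$-valued on $\partial M$. The corresponding differential forms are
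$$ds\,f+s\sum_{j\geq2}d\theta_j\,e_j\qquad\text{and}\qquad d\theta_1\,e_1.$$

For $(k,l)=(p,1)$ or $(1,p)$, put $M_{k,l}=M\times\CP^k\times\CP^l$. It has dimension $3n$. Let $c,c'$ be the hyperplane classes of the two projective spaces. The cocycle $tc+t'c'$ defines a map $(M_{k,l},\partial M_{k,l})\to(X,X')$. Computing the determinant in the frame above, we find
$$\langle\omega',M_{k,l}\rangle=\pm\int_{M_{k,l}}s^{p-1}ds\,d\theta_1\cdots d\theta_p\;c^pc'.$$
This is $\pm1/p$ for $M_{p,1}$ and $0$ for $M_{1,p}$.

The boundaries map to the covering $X'_0=K(L',3)_{h\Pi_0}=(S^1\times K(\Z,3))^p$ of $X'$. Let $a_j,x_j$ be the generators of degrees $1$ and $3$ of the $j$-th factor. The component $s=0$ contributes nothing, because there the map factors through the projection which forgets $\CP^k$. On the component $s=1$, with $t_j=[d\theta_j]$, the pullback is
$$a_1\mapsto0,\quad x_1\mapsto t_1c',\qquad a_j\mapsto t_j,\quad x_j\mapsto t_jc\quad(j\geq2).$$
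Hence $u_{r,1}\mapsto t_1(c')^{p^r}$, while $u_{r,j}\mapsto t_jc^{p^r}$ for $j\geq2$, and all the $y_{r,j}$ map to zero.

A monomial can therefore be nonzero on the boundary only if it is $w_1\cdots w_p$, with each $w_j$ equal to $a_j$ or to some $u_{r,j}$. Let $w^{jk}$ be the one with $x_j$ in position $j$, with $u_{1,k}$ in position $k$, and with $a$'s elsewhere. A sum of fewer than $p$ powers of $p$ equals $p$ only if it has a single term. So the monomials which are nonzero on $\partial M_{p,1}$ are the $w^{1k}$, and those nonzero on $\partial M_{1,p}$ are the $w^{k1}$, for $2\leq k\leq p$. They all take the same value $\pm1$. The same calculation over $\Q$ shows that both boundaries are torsion classes.

Let $\eta\in H_{2p+1}(K(\Z,3);R)$ be the torsion class dual to $P^1x$. Let $z_{jk}\in H_\com(X'_0;R)$ be the cross product of $[S^3]$ in position $j$, of $\eta$ in position $k$, and of $[S^1]$ elsewhere. All $p$ factors have odd degree, so $z_{jk}$ is dual to $w^{jk}$ up to a sign independent of $j$ and $k$. The torsion of $H_\com(X'_0;R)$ is killed by $p$, and hence injects into the homology modulo $p$. Therefore, with a common sign,
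$$[\partial M_{p,1}]=\pm\sum_{k\neq1}z_{1k},\qquad[\partial M_{1,p}]=\pm\sum_{k\neq1}z_{k1}.$$

A $p$-cycle is an even permutation, so the deck transformation $\rho$ sends $z_{jk}$ to $z_{j+1,k+1}$, with indices modulo $p$. Thus $z_{k1}$ and $z_{1,2-k}$ have the same image in $H_\com(X';R)$, and so do the two sums. It follows that $[M_{p,1}]-[M_{1,p}]$ lifts to $H_{3n}(X;R)$. The value of $\omega_n$ on a lift is $\pm1/p$.
\end{proof}

For $p=2$ there is a shorter argument.

\begin{lemma}\label{lm:dickson}
Every class in $H^9(X_3;\F_2)$ vanishes on $(S^3)^3\subset K$. Hence $D_3$ is even.
\end{lemma}

\begin{proof}
We have $H^9(K;\F_2)=\Sym^3\bar V\oplus\bar V$, and the value on $(S^3)^3$ is the coefficient of $x_1x_2x_3$. The invariants of $SL(3,\F_2)$ in $\Sym\bar V$ are generated in degrees $4$, $6$ and $7$ by~\cite{Di}, so there are none in degree $3$. If $D_3$ were odd, the universal coefficient theorem would give a $\Z_{(2)}$-valued class with the periods of $\omega_3$. Its reduction would be nonzero on $(S^3)^3$.
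\end{proof}

The upper bound uses the conjugation trick from Wood's proof of the Peterson conjecture~\cite{Wo}.

\begin{lemma}\label{lm:wood}
Let $n=bp+a$ with $0\leq a<b\leq p/2$. Then $\iota^n=0$ in $H^{3n}(X_n;\F_p)$.
\end{lemma}

\begin{proof}
Let $q:Y\to X_n$ be the oriented bundle whose fibre is the torus dual to $T$. Let $t\in H^1(Y;L^\vee)$ be its tautological class, and put $\kappa=\langle\iota,t\rangle\in H^4(Y;\Z)$. Integration along the fibre sends $t^{\otimes n}$ to $\pm\det$. Hence $q_!(\kappa^n)=\pm\iota^n$. We now use coefficients in $\F_p$ and make two observations.

First, the kernel of $q_!$ is stable under Steenrod operations. Indeed, the vertical tangent bundle is pulled back from a bundle $\xi$ on $X_n$. So $q_!$ is the composite of the map induced by the stable Pontryagin--Thom map $X_n^\xi\to\Sigma^\infty Y_+$ and the inverse of the Thom isomorphism.

Second, $q_!\big(\kappa^i(P^1\kappa)^j\big)=0$ if $i+pj<n$. To see this, let $\mathcal F=Rq_*\F_p$, a local system of $E_\infty$-algebras on $X_n$. The class $\kappa$ comes from the cohomology of the truncation $\tau^{\leq1}\mathcal F$. So $P^1\kappa$ comes from the cohomology of $A_p(\tau^{\leq1}\mathcal F)$, which lies in degrees at most $p$. The product therefore comes from $\tau^{\leq i+pj}\mathcal F$. On the other hand, $q_!$ is induced by $\mathcal F\to\tau^{\geq n}\mathcal F$.

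If $p=2$, then $n=2$ and $\kappa^2=Sq^4\kappa$, so we are done. Let $p$ be odd. Let $P=\sum P^j$ be the total reduced power, and let $P^{-1}=\sum\chi(P^j)$ be its inverse. Both are multiplicative, so
$$\kappa^a\,P(\kappa^b)=P\big((P^{-1}\kappa)^a\,\kappa^b\big).$$
In degree $4n$ the left side is $\kappa^aP^{2b}(\kappa^b)=\kappa^n$. In that degree the right side involves $\chi(P^j)\kappa$ only for $j\leq2b\leq p$. For such $j$, the operation $\chi(P^j)$ is a multiple of $P^j$, the only admissible monomial in the reduced powers of that degree. Moreover $P^j\kappa$ is one of $\kappa$, $P^1\kappa$, $\kappa^p$ and $0$. Thus $\kappa^n$ is a combination of reduced powers of monomials $\kappa^i(P^1\kappa)^j$ with
$$i+pj\leq b+pa<a+pb=n.$$
By the two observations, $q_!(\kappa^n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D}]
The direct sum map $X_k\times X_l\to X_{k+l}$ pulls $\omega_{k+l}$ back to $\pm\omega_k\times\omega_l$. So $D_kD_l$ divides $D_{k+l}$. By Lemmas~\ref{lm:cycle} and~\ref{lm:dickson}, $p$ divides $D_{p+1}$. This proves the inequality.

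Write $n=bp+a$ with $0\leq a<p$, and assume that $2b\leq p$. Then $v_p(n!)=b$. If $a\geq b$, we have $\lfloor n/(p+1)\rfloor=b$, and equality holds because $D_n$ divides $n!$. If $a<b$, we have $\lfloor n/(p+1)\rfloor=b-1$. In that case all periods of $\iota^n$ are divisible by $p$, by Lemma~\ref{lm:wood}, and so $v_p(D_n)\leq b-1$. The last assertion follows, since $2\lfloor n/p\rfloor\leq p$ whenever $n\leq p$.
\end{proof}

\section{The case of a small prime}\label{sec:small}

We exhibit invariant classes of the fibre which do not extend to the total space. Such a class supports a nonzero differential in~\eqref{eq:ss}.

\begin{proposition}\label{pr:odd}
Let $p$ be odd and $n>p$. In $H^\com(K;\F_p)$, the class $x_1\cdots x_n$ is $SL(n,\Z)$-invariant, and the class $x_1\cdots x_n\,P^1x_1\cdots P^1x_n$ is $GL(n,\Z)$-invariant. Neither extends to $X_n$.
\end{proposition}

\begin{proof}
The two classes transform by $\det$ and $\det^2$, which gives the invariance.

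Suppose first that $n=p+1$, and assume that $x=x_1\cdots x_n$ extends modulo $p$ to $X=K_{h\Pi}$. Let $k$ be a primitive root modulo $p$. Multiplication by $k$ on $L$ induces an endomorphism $\psi$ of the spectral sequences of $X\to B\Pi$ over $R$, $\Q$ and $\F_p$. We localize them at the maximal ideal $\m=(p,\psi-k^n)$ of $\Z[\psi]$. Since $\dim B\Pi=p+1$, only the rows $2p+2\leq t\leq3n$ concern us.

On a monomial in the $u_{r,i}$ and $y_{r,i}$ with $\ell$ factors, $\psi$ acts by $k^\ell$. The monomial survives the localization exactly when $\ell\equiv2$ modulo $p-1$. In our range of degrees this leaves
$$x_iu_{1,j}\ \ (t=2p+4),\qquad x_iy_{1,j}\ \ (t=2p+5),\qquad x\ \ (t=3n).$$
Over $\Q$ only $x$ remains. The torsion of $H^\com(K;R)$ is killed by $p$, so reduction identifies it with the image of the Bockstein. Also $\beta(x_iu_{1,j})=-x_iy_{1,j}$. Hence, for $2p+2\leq t<3n$, the group $H^t(K;R)_\m$ vanishes unless $t=2p+5$, and in that degree it maps isomorphically to $H^t(K;\F_p)_\m$.

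So the only possible differential on the integral class $x$ is $d_{p-1}$, with values in $E_{p-1}^{p-1,2p+5}$. This group equals its $E_2$-term over both $R$ and $\F_p$, except for possible outgoing differentials, because the rows $2p+5<t<3n$ vanish. In particular reduction modulo $p$ is injective on it. By assumption $d_{p-1}x=0$ modulo $p$. Therefore $x$ extends to an element of $H^{3n}(X;R)_\m$.

Restriction to the fibre is injective on $H^{3n}(X;\Q)_\m$, so this element is rationally $\pm\omega_n$. Thus $h(\psi)\omega_n$ comes from $H^{3n}(X;R)$ for some polynomial $h\notin\m$. But $h(\psi)\omega_n=h(k^n)\omega_n$, and $h(k^n)$ is a unit of $R$. This contradicts Lemma~\ref{lm:cycle}.

Now let $n>p+1$. An extension of $x_1\cdots x_n$ could be pulled back to $X_{p+1}\times(S^3)^{n-p-1}$ and integrated over the spheres. This would contradict the first case.

Finally suppose that the second class extends. Let $t$ be the tautological class of degree $1$ on $T_{hSL(L)}$, with components $t_i$ on $T$, and let $c$ be the hyperplane class. The class $\iota+tc$ defines a map
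$$(K\times T)_{hSL(L)}\times\CP^{np}\longrightarrow X_n.$$
We pull the extension back and integrate along $T\times\CP^{np}$. The result is a class on $X_n$ whose restriction to $K$ is
$$\int_{T\times\CP^{np}}\prod_i(x_i+t_ic)\prod_i(P^1x_i+t_ic^p)=\pm x_1\cdots x_n.$$
We have just seen that no such class exists.
\end{proof}

\begin{proposition}\label{pr:two}
Let $n\geq4$ and $W=H_6(K;\F_2)$. The $GL(n,\Z)$-invariant class in $H^6(K;W)=\Hom(W,W)$ given by the identity does not extend to $X_n$.
\end{proposition}

\begin{proof}
Using the inclusion $\Z^4\to\Z^n$ on spaces and the projection $\Z^n\to\Z^4$ on coefficients, we may assume that $n=4$. Let $e_0,\dots,e_3$ be a basis of $L$. Since $H^6(K;\F_2)=\Sym^2\bar V$, the module $W$ consists of the symmetric tensors in $\bar L\otimes\bar L$. Put $a*b=a\otimes b+b\otimes a$. The tensors $e_i\otimes e_i$ and $e_i*e_j$, for $i<j$, form a basis of $W$, and the class in question is
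$$\sum_ix_i^2\;e_i\otimes e_i+\sum_{i<j}x_ix_j\;e_i*e_j.$$

Suppose that it extends. Pull the extension back along the map $T_{hSL(L)}\times\CP^2\to X_4$ defined by $tc$, and integrate over $\CP^2$. This gives a class in $H^2(L\rtimes SL(L);W)$ which restricts to $\sum_{i<j}t_it_j\,e_i*e_j$ on $L$. After subtracting a class inflated from $SL(L)$, we may assume that it vanishes on $SL(L)$. Then $SL(L)$ acts on a central extension
$$0\to W\to\hat L\to L\to0$$
with commutator pairing $a*b$, compatibly with its actions on $W$ and $L$.

Let $L'$ be the span of $e_1,e_2,e_3$. For $a\in L'$, let $g_a\in SL(L)$ fix $L'$ and send $e_0$ to $e_0+a$. Choose a lift $\hat e$ of $e_0$, and define
$$s_b=\hat e^{-1}g_b(\hat e),\qquad\gamma(a,b)=s_b^{-1}g_a(s_b).$$
Then $s_b$ lifts $b$, and $\gamma(a,b)\in W$. We have $g_ag_b(\hat e)=\hat e\,s_as_b\,\gamma(a,b)$. Since $g_a$ and $g_b$ commute,
\begin{equation}\label{eq:gamma}
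\gamma(a,b)+\gamma(b,a)=a*b.
\end{equation}

Replacing $\hat e$ by $\hat ew$, with $w\in W$, changes $\gamma(a,b)$ by $(g_a-1)(g_b-1)w$. This vanishes on the hyperplane $W_0$ spanned by the basis vectors other than $e_0\otimes e_0$. So $\gamma$ depends only on $\hat e$ modulo $W_0$. There are two such cosets. The group $SL(L')=SL(3,\Z)$ permutes them, and it fixes both because it is perfect. Hence $\gamma(\sigma a,\sigma b)=\sigma\gamma(a,b)$ for $\sigma\in SL(L')$.

Let $\sigma$ exchange $e_1$ and $e_2$ and send $e_3$ to $-e_3$. By~\eqref{eq:gamma}, $e_1*e_2=(1+\sigma)\gamma(e_1,e_2)$. But $\sigma$ permutes the basis of $W$ and fixes $e_1*e_2$. So this basis vector has coefficient zero in every element of $(1+\sigma)W$, a contradiction.
\end{proof}

\section{The case of $[G\to\Aut^+(G)]$ and $[G\to\Aut(G)]$}\label{sec:main}

We return to the setting of Section~\ref{sec:crossed}.

\begin{theorem}\label{th:main}
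Let $G$ be a compact Lie group whose center $Z$ has dimension $n$. Let $H\subset\Aut(G)$ contain the inner automorphisms, and put $\Gamma=H/i(G)$. Let $p$ be a prime dividing neither $|\pi_0G|$ nor $|\pi_0Z|$.
\begin{enumerate}
\item[\rm(a)] If $n\leq p$, there is an isomorphism
$$H^\com([G\to H];W)\cong\mathbb H^\com(\Gamma;\M_p\otimes W),$$
natural in the $\Z_{(p)}\Gamma$-module $W$.
\item[\rm(b)] If $n\leq\max(p,3)$, the spectral sequence~\eqref{eq:ss} degenerates at $E_2$ for every $\F_p\Gamma$-module $W$, and
$$H^m([G\to H];W)\cong\bigoplus_{s+t=m}H^s\big(\Gamma;H^t(K;\F_p)\otimes W\big).$$
\item[\rm(c)] Let $G=T^n$, and let $H$ be $\Aut(G)$ or $\Aut^+(G)$. If $n>\max(p,3)$, then~\eqref{eq:ss} does not degenerate. One can take $W=\F_p$ for odd $p$, and $W=H_6(K;\F_2)$ for $p=2$. If $n>p$, then $C^\com(K;\Z_{(p)})$ is not isomorphic to $\M_p$ in $\D(\Z_{(p)}\Gamma)$.
\end{enumerate}
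\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lm:reduce} and Theorem~\ref{th:model}, by restriction along $\Gamma\to GL(L)$.

The differential of $\M_p$ vanishes modulo $p$. So $C^\com(K;\F_p)$ is isomorphic to its cohomology in $\D(\F_p\Gamma)$ for $n\leq p$. By Proposition~\ref{pr:three} the same holds for $(n,p)=(3,2)$. This proves (b).

The first assertion of (c) follows from Propositions~\ref{pr:odd} and~\ref{pr:two}. It implies the second, except when $(n,p)=(3,2)$. In that case the summand $\Lambda^3V[9]$ of $\M_2$ would give a class in $H^9(X_3;\Z_{(2)})$ whose restriction generates $H^9(K;\Z_{(2)})$ modulo torsion. Its value on $(S^3)^3$ would be a unit, contrary to Lemma~\ref{lm:dickson}.
\end{proof}

The range $n\leq3$ treated over $\R$ in~\cite{GX} is exactly the range in which the characteristic of the field plays no role.

\begin{corollary}
Let $G$ be a compact connected Lie group with connected center of dimension $n$, and let $H$ be $\Aut(G)$ or $\Aut^+(G)$.
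\begin{enumerate}
\item[\rm(i)] If $n\leq2$, the formula in Theorem~\ref{th:main}(a) holds at every prime.
\item[\rm(ii)] If $n\leq3$, the spectral sequence~\eqref{eq:ss} degenerates for every local system over every field.
\item[\rm(iii)] If $n\geq4$ and $G=T^n$, it does not degenerate for constant coefficients $\F_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only fields of characteristic zero remain to be considered. For these, apply Lemma~\ref{lm:reduce} and Theorem~\ref{th:model} at any prime $p\geq n$, and note that $S(V[3])\to\M_p$ is a rational quasi-isomorphism.
\end{proof}

\begin{remark}
Some hypothesis on the component groups is needed, even for $n=0$. Let $G=\langle r,s\mid r^8,s^2,(sr)^2\rangle$, and define $\phi(r)=r^3$, $\phi(s)=sr$. Then $\phi^2$ is conjugation by $r^2$, but $\phi(r^2)\neq r^2$. So the obstruction class in $H^3(\Out(G);Z)$ is nonzero on the subgroup generated by $\phi$. It is $d_3$ of the generator of $H^2(B^2Z;\F_2)$.
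\end{remark}

\begin{remark}\label{rm:open}
Three questions are not settled here. We have no model for the integral cohomology at primes $p<n$, or at primes dividing $|\pi_0G|\cdot|\pi_0Z|$. For $p=2$ and $n\geq4$ our nonzero differential uses local coefficients, and we do not know whether one exists with constant coefficients $\F_2$. Finally, when $2\lfloor n/p\rfloor>p$, we have only proved that $v_p(D_n)$ lies between $\lfloor n/(p+1)\rfloor$ and $v_p(n!)$.
\end{remark}

\end{document}
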